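\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{observation}[definition]{Observation}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\load}{\mathcal{L}}
\newcommand{\cload}{\mathcal{C}}
\newcommand{\sur}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\inedg}{\mathrm{in}}
\newcommand{\outedg}{\mathrm{out}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\etal}{{\it et~al.}}

\title{Balancing Problem for Lazy Rotor-router Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

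\begin{document}
\maketitle

\begin{abstract}
The \emph{lazy rotor-router} is a deterministic way of diffusing indivisible tokens. Every node of a $d$-regular graph is given $d$ loops, and in every step it deals all of its tokens round-robin over its edges and loops. On an $n$-node graph with spectral gap $\mu$, divisible load with initial discrepancy $K$ is balanced after $T=\lceil\ln(4Kn)/\mu\rceil$ steps. Berenbrink \etal\ (2015) proved that the lazy rotor-router reaches discrepancy $\bigo(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ in $\bigo(T)$ steps. They obtained discrepancy $\bigo(d)$ only after modifying the rule.

We prove that the unmodified rule reaches discrepancy $\bigo(d)$ on every regular graph, within $T+n^{\varepsilon}$ steps for any fixed $\varepsilon>0$. More precisely, after $T+\bigo(\tau\log^6n)$ steps the discrepancy is $\bigo(d+d\sqrt{\log n/\log\tau})$. We also construct expanders of constant degree on which the discrepancy after $t$ steps is still $\Omega(\sqrt{\log n/\log t})$, although $T=\bigo(\log n)$. Hence the trade-off between time and discrepancy is optimal, and $n^{\varepsilon}$ cannot be replaced by $n^{o(1)}$.
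\end{abstract}

\section{Introduction}

Diffusion equalizes a quantity across a network using nothing but exchanges between neighbors. If the quantity is divisible, the process is linear and its speed is governed by the spectral gap. Workload, however, usually consists of indivisible tokens. The amounts sent must then be rounded, and the rounding errors may add up to a lasting difference between the most loaded and the least loaded node. This difference is called the \emph{discrepancy}.

The \emph{rotor-router} rounds by serving the outgoing arcs of each node in a fixed cyclic order. It needs no random bits and no knowledge of the neighbors, and it never sends a token that the node does not have. Without loops it can remain badly unbalanced forever, with discrepancy $\Omega(n)$ on a cycle~\cite{BKKMU}. For load balancing one therefore uses its \emph{lazy} form, in which at least half of the arcs at each node are loops~\cite{AB,BKKMU}.

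On a $d$-regular graph, the best guarantee one can hope for from this process is discrepancy $\bigo(d)$, that is, a constant error on each arc. This was proved for tori of fixed dimension~\cite{AB}. On general graphs it was proved for a modified rule, in which one loop is always favored by the rounding, while the bounds for the lazy rotor-router itself can be as large as $d\sqrt n$~\cite{BKKMU}. To our knowledge, two basic questions have remained open. Does the lazy rotor-router always reach discrepancy $\bigo(d)$? If it does, is it about as fast as continuous diffusion?

We answer both. It always reaches discrepancy $\bigo(d)$. Its delay with respect to continuous diffusion is bounded by an arbitrarily small power of $n$, and in the worst case a power of $n$ is necessary.

\subsection{Related Work}

\paragraph{Load balancing.}
Rabani, Sinclair and Wanka~\cite{RSW} showed that diffusion with arbitrary rounding reaches discrepancy $\bigo(d\log n/\mu)$ in $\bigo(T)$ steps. Friedrich, Gairing and Sauerwald~\cite{FGS} studied schemes whose accumulated rounding error stays bounded on each edge. Building on their work, Akbari and Berenbrink~\cite{AB} bounded the discrepancy of the lazy rotor-router by $\bigo(1)$ on tori of fixed dimension and by $\bigo(\log^{3/2}n)$ on hypercubes.

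The closest work is that of Berenbrink, Klasing, Kosowski, Mallmann-Trenn and Uzna\'nski~\cite{BKKMU}. They proved the bound $\bigo(d\min\{\sqrt{\log n/\mu},\sqrt n\})$ for all regular graphs. They also introduced the variant \textsc{Rotor-Router*}, in which a special loop always receives the rounded-up share, and showed that it reaches discrepancy $\bigo(d)$ in $\bigo(T+d\log^2n/\mu)$ steps. Our lower bound shows that this time bound fails without the special loop.

Discrepancy $\bigo(d)$ in $\bigo(T)$ steps is possible if the nodes simulate the continuous process alongside the discrete one~\cite{ABS}. Randomized diffusion reaches $\bigo(\sqrt{d\log n})$ in the same time~\cite{SS,Shiraga}. In the different model where nodes balance along matchings, randomized rounding reaches constant discrepancy~\cite{SS,BEFHKKS}.

\paragraph{Rotor-router dynamics.}
Cooper and Spencer~\cite{CS} proved that on grids the rotor-router stays within a constant of the expected random-walk load, subject to a parity condition. Cooper, Doerr, Friedrich and Spencer~\cite{CDFS} showed that on regular trees the deviation is unbounded, and that a deviation of $j$ requires $\exp(\Omega(j^2))$ tokens. Their construction controls $t$ steps by means of initial piles of size exponential in $t$, so it does not address times much larger than $T$.

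Yanovski, Wagner and Bruckstein~\cite{YWB} analyzed the limit behavior of a single token on a finite graph. Chalopin, Das, Gawrychowski, Kosowski, Labourel and Uzna\'nski~\cite{CDGKLU} described it for any number of tokens. Their main idea is that loads summed over a sliding window of time again evolve by fair rounding, so that each window length gives a non-increasing convex potential. They used these potentials to bound the period and the stabilization time. Kosowski and Uzna\'nski~\cite{KU} then bounded time-averaged loads in recurrent states by comparing shifted windows along closed walks. Their bounds depend on the greatest common divisor of the number of tokens and the number of arcs.

\subsection{Our Results}

In Section~\ref{sec:upper} we show that, for every $\tau\ge4$, the discrepancy is $\bigo(d+d\sqrt{\log n/\log\tau})$ at all times after $T+\bigo(\tau\log^6n)$ (Theorem~\ref{th:upper}). This holds for every regular graph, all cyclic orders and every initial state. In particular, the discrepancy is $\bigo(d)$ after $T+n^\varepsilon$ steps. If $1/\mu\ge n^{\varepsilon}$, this is at most $2T$ steps.

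The proof applies the window potentials of~\cite{CDGKLU} to loops. A loop is both an incoming and an outgoing arc of its node, so the node compares the load of the loop over a window with its load over the same window shifted by one step. As a result, whenever the load of a loop falls by two, however slowly, the potential of some window length must drop. With exponential weights in place of the squares used in~\cite{CDGKLU}, these drops give geometric decay.

In Section~\ref{sec:lower} we prove a matching lower bound (Theorem~\ref{th:lower}). For a fixed degree $d$ and all $j,t\ge2$, there is an expander with $t^{\bigo(j^2)}$ nodes on which the discrepancy exceeds $jd$ for $t$ steps. For $\log^7n\le t\le n^{c}$, the worst-case discrepancy at time $t$ on expanders of this degree, with $K\le n$, is therefore $\Theta(\sqrt{\log n/\log t})$.

The proofs of Lemmas~\ref{lem:windows} and~\ref{lem:barrier} are deferred to the Appendix.

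\section{Model and Preliminaries}

Let $G=(V,E)$ be a simple connected $d$-regular graph with $n\ge2$ nodes. We replace each edge by two opposite arcs and add $d^\circ\ge d$ loops at each node. The standard choice is $d^\circ=d$. A loop at $v$ is a single arc, which belongs both to the set $\inedg(v)$ of incoming arcs and to the set $\outedg(v)$ of outgoing arcs. Both sets have size $D=d+d^\circ$.

Each node has a cyclic order on $\outedg(v)$ and a pointer to one of these arcs. In one step, all nodes send all their tokens simultaneously. Each token leaves along the arc under the pointer, after which the pointer advances. We write $\load_t(v)$ for the number of tokens at $v$ at time $t$, and $\load_t(e)$ for the number sent along arc $e$ at that time. The \emph{discrepancy} at time $t$ is $\max_v\load_t(v)-\min_v\load_t(v)$. There are $k$ tokens, and $\rho=k/(nD)$ is the average load of an arc.

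Let $P(u,v)$ be the number of arcs from $u$ to $v$ divided by $D$. Then $P=(I+Q)/2$ for a symmetric stochastic matrix $Q$, so the eigenvalues of $P$ lie in $[0,1]$. Let $1-\mu$ be the second largest of them, let $K\ge1$ be an upper bound on the initial discrepancy, and put
\[
T=\lceil\ln(4Kn)/\mu\rceil,\qquad \ell=\lceil\ln n\rceil,\qquad N=10^6\ell^2 .
\]
We make no attempt to optimize constants.

The \emph{cumulative load} of $e$ over the window $[s,t)$ is $\cload_s^t(e)=\sum_{s\le i<t}\load_i(e)$. As in~\cite{CDGKLU}, we rely on two immediate consequences of the rule.

\begin{observation}\label{ob:fair}
For every node $v$ and all $s<t$, we have $\sum_{e\in\inedg(v)}\cload_s^t(e)=\sum_{e\in\outedg(v)}\cload_{s+1}^{t+1}(e)$. Moreover, the integers $\cload_s^t(e)$, $e\in\outedg(v)$, differ by at most one.
\end{observation}

In particular, the largest load of an arc never increases and the smallest never decreases.

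To compare the process with continuous diffusion, define
\[
w_t(v)=\frac{\load_t(v)}D-\rho,\qquad
\gamma_t(e)=\load_t(e)-\frac{\load_t(v)}D\ \text{ for }e\in\outedg(v),\qquad
\xi_t(v)=\frac1D\sum_{e\in\inedg(v)}\gamma_t(e).
\]
Then $w_{t+1}=Pw_t+\xi_t$. Hence, for $0\le i\le t$,
\begin{equation}\label{eq:duhamel}
w_t=P^iw_{t-i}+\sum_{s<i}P^s\xi_{t-1-s}.
\end{equation}
The sum of $\gamma_t(e)$ over any interval $J$ of times has absolute value at most $1$, and $\sum_{e\in\outedg(v)}\gamma_t(e)=0$. It follows that, for every $f:V\to\mathbb R$,
\begin{equation}\label{eq:noise}
\Big\|\sum_{t\in J}\xi_t\Big\|_\infty\le1,\qquad
\Big|\Big\langle f,\sum_{t\in J}\xi_t\Big\rangle\Big|\le\|\nabla f\|,
\quad\text{where }\|\nabla f\|=\sum_{x,y}P(x,y)\,|f(x)-f(y)| .
\end{equation}

\section{Discrepancy of the Lazy Rotor-Router System}\label{sec:upper}

We first note that no general bound below $d$ can hold, however long the process runs.

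\begin{proposition}
Every bipartite $d$-regular graph with $d^\circ=d$ has an initialization whose discrepancy equals $d$ at all times.
\end{proposition}
\begin{proof}
Let every node serve its $d$ loops first and its $d$ edges next. Put $d$ tokens on each node of one side and none on the other side. The tokens take the loops in one step and cross to the other side in the next. All pointers are then back in their initial positions.
\end{proof}

For the upper bound we need a rough initial estimate. It says that, after time $T$, averages over $N$ steps are already close to $\rho$. Its proof uses only \eqref{eq:duhamel} and \eqref{eq:noise}.

\begin{lemma}\label{lem:windows}
For all $t\ge T$, $1\le\Delta\le N$ and every arc $e$, we have $|\cload_t^{t+\Delta}(e)-\rho\Delta|\le N/2$.
\end{lemma}

We measure loads against the integer level $h=\lceil\rho\rceil+1$, which satisfies $\rho+1\le h<\rho+2$.

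\begin{definition}
The \emph{surplus} of arc $e$ over the window $[s,t)$ is the integer $\sur_s^t(e)=\cload_s^t(e)-h(t-s)$. For a real parameter $\beta\ge2$, the \emph{potential} at time $t$ is
\[
\Phi(t)=\sum_{\Delta=1}^N\sum_e\beta^{\,\sur_t^{t+\Delta}(e)} .
\]
A window $[s,t)$ on a loop $e$ is \emph{steep} if $\load_s(e)\ge\load_t(e)+2$.
\end{definition}

By Lemma~\ref{lem:windows}, a window starting at time $T$ or later has surplus at most $-N/2$ if its length is $N$, and at most $N/2$ if it is shorter. Cutting a long window into such pieces gives the following.

\begin{observation}\label{ob:short}
A window that starts at time $T$ or later and has positive surplus is shorter than $N$. Also, $\Phi(T)\le nDN\beta^{N/2}$.
\end{observation}

The monotonicity of $\Phi$ is the convexity argument of~\cite{CDGKLU}. The next lemma adds that every steep window forces a drop comparable to its own weight.

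\begin{lemma}\label{lem:drop}
For every $t$, we have $\Phi(t)-\Phi(t+1)\ge\frac14\sum\beta^{\,\sur_t^{t+\Delta}(e)}$, where the sum is over all loops $e$ and all $\Delta\le N$ such that $[t,t+\Delta)$ is steep on $e$.
\end{lemma}
\begin{proof}
Fix $v$ and $\Delta$. Put $a_e=\sur_t^{t+\Delta}(e)$ for $e\in\inedg(v)$, and $b_e=\sur_{t+1}^{t+\Delta+1}(e)$ for $e\in\outedg(v)$. By Observation~\ref{ob:fair}, these are two lists of $D$ integers with the same sum, and the $b_e$ differ by at most one. For $z\in\Z$ let
\[
\delta(z)=\sum_e(a_e-z)_+-\sum_e(b_e-z)_+ .
\]
The $b_e$ are either all at least $z$ or all at most $z$. So the second sum equals $\big(\sum_e(a_e-z)\big)_+$, and $\delta(z)\ge0$. Also, $\delta(z)=0$ when $|z|$ is large.

On a bounded range of integers, a function $f(y)$ equals an affine function plus a combination of the functions $(y-z)_+$, whose coefficients are the second differences of $f$. The affine part has the same sum over both lists. Therefore
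\[
\sum_e\beta^{a_e}-\sum_e\beta^{b_e}=\sum_z\beta^{z+1}(1-1/\beta)^2\,\delta(z)\ge\frac14\sum_z\beta^{z+1}\delta(z).
\]
Suppose that the window is steep on a loop $e$ at $v$. Then $b_e=a_e-\load_t(e)+\load_{t+\Delta}(e)\le a_e-2$, so every entry of the second list is at most $z=a_e-1$. Consequently $\delta(z)$ is at least the number of entries of the first list that equal $z+1$. Each such loop thus contributes $\beta^{a_e}/4$ to the right-hand side. Summing over $v$ and $\Delta$ completes the proof.
\end{proof}

Every window with positive surplus on a loop can be adjusted to a steep one. This turns the drops into a constant rate of decay.

\begin{lemma}\label{lem:decay}
Let $\Phi^*=2\beta nDN$. For all $t\ge T$,
\[
\Phi(t+N)-\Phi^*\le\Big(1-\frac1{8\beta N}\Big)\big(\Phi(t)-\Phi^*\big).
\]
\end{lemma}
\begin{proof}
Let $\Phi^\circ(t)$ be the part of $\Phi(t)$ that comes from loops. At each node, match the $d$ outgoing non-loop arcs to distinct loops. Matched arcs have surpluses differing by at most one, so $\Phi(t)\le(1+\beta)\Phi^\circ(t)\le2\beta\Phi^\circ(t)$.

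Windows with non-positive surplus contribute at most $nDN$ to $\Phi^\circ(t)$. Consider a window $[t,t+\Delta)$ with positive surplus on a loop $e$. As long as the load of $e$ at the first time of the window is at most $h$, remove that time. Then, as long as its load just after the window is at least $h$, append that time. Neither operation decreases the surplus. Hence the window never becomes empty, and by Observation~\ref{ob:short} it stays shorter than $N$.

We end with a window $[s,s')$ such that $t\le s<t+N$, $\load_s(e)\ge h+1$ and $\load_{s'}(e)\le h-1$. This window is steep, and it is obtained from at most $N$ values of $\Delta$. Applying Lemma~\ref{lem:drop} at times $t,\ldots,t+N-1$, we get
\[
\Phi^\circ(t)\le nDN+4N\big(\Phi(t)-\Phi(t+N)\big).
\]
So $\Phi(t)-\Phi^*\le8\beta N(\Phi(t)-\Phi(t+N))$, which is the claim.
\end{proof}

\begin{lemma}\label{lem:surplus}
Let $T_1=T+N\lceil4\beta^2N^2\rceil$ and $R=2+\lceil\log_\beta(3nN)\rceil$. For all $T_1\le s<t$ and every arc $e$,
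\[
|\cload_s^t(e)-\rho(t-s)|\le R+2(t-s).
\]
\end{lemma}
\begin{proof}
Iterating Lemma~\ref{lem:decay} from $T$ to $T_1$ gives a factor of at most $e^{-\beta N/2}\le\beta^{-N/2}$. By Observation~\ref{ob:short} and monotonicity, $\Phi(s)\le\Phi^*+nDN\le3\beta nDN$.

Suppose that $y=\sur_s^t(e)$ is positive. Then $t-s<N$, and all $D$ arcs with the same tail as $e$ have surplus at least $y-1$. So $D\beta^{y-1}\le\Phi(s)$, which gives $y\le R$. Since $h<\rho+2$, the upper bound follows.

The argument so far used only Observation~\ref{ob:fair} and Lemma~\ref{lem:windows}. Both remain true when $\load$ and $\rho$ are replaced by $-\load$ and $-\rho$. This gives the lower bound.
\end{proof}

Lemma~\ref{lem:surplus} bounds the error of a single step by $R+2$. Laziness improves this to $\bigo(\sqrt R)$, by summation by parts as in~\cite{CS,FGS}.

\begin{theorem}\label{th:upper}
There is an absolute constant $C$ such that, for every $G$, every initialization, every $\tau\ge4$ and every $t\ge T+C\tau\log^6n$, all nodes $v$ satisfy
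\[
\Big|\load_t(v)-\frac kn\Big|\le CD\Big(1+\sqrt{\frac{\log n}{\log\tau}}\Big).
\]
\end{theorem}
\begin{proof}
Take $\beta=\sqrt\tau$. Then $R=\bigo(1+\log n/\log\tau)$, and $t\ge T_1+R$ if $C$ is large enough. It suffices to show that $|w_t(v)|\le12\sqrt R$.

Let $p_s=P^s(v,\cdot)$ and $b_s(i)=2^{-s}\binom si$. Since $P^s=\sum_ib_s(i)Q^i$ and $b_s$ is unimodal,
\[
\|p_s-p_{s+1}\|_1\le\frac12\sum_i|b_s(i)-b_s(i-1)|=\max_ib_s(i)\le\frac1{\sqrt{s+1}} .
\]
Let $f_0,\ldots,f_{i-1}$, with $i\le R$, be vectors whose partial sums have supremum norm at most $B$. Summation by parts gives
\begin{equation}\label{eq:abel}
\Big|\sum_{s<i}\ip{p_s}{f_s}\Big|\le B(1+2\sqrt i)\le3B\sqrt R .
\end{equation}
By \eqref{eq:duhamel}, \eqref{eq:noise} and \eqref{eq:abel}, we have $|w_t(v)-\ip{p_i}{w_{t-i}}|\le3\sqrt R$ for each $0\le i<R$. We average this over $i$. By Lemma~\ref{lem:surplus}, the partial sums of $w_t,w_{t-1},\ldots,w_{t-R+1}$ have supremum norm at most $3R$. So \eqref{eq:abel} applies again, and
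\[
|w_t(v)|\le3\sqrt R+\frac1R\Big|\sum_{i<R}\ip{p_i}{w_{t-i}}\Big|\le3\sqrt R+9\sqrt R.\qedhere
\]
\end{proof}

Taking $\tau=n^{\varepsilon/2}$ answers the first question of the introduction.

\begin{corollary}\label{cor:main}
Let $d\le d^\circ=\bigo(d)$, let $0<\varepsilon\le1$, and let $n$ be large enough in terms of $\varepsilon$. Then the discrepancy is $\bigo(d/\sqrt\varepsilon)$ at all times $t\ge T+n^\varepsilon$.
\end{corollary}

\section{Balancing Time of the Lazy Rotor-Router System}\label{sec:lower}

We now show that Theorem~\ref{th:upper} is tight. The largest arc load never increases, so a pile of height $j$ seen at time $t$ must have existed since time $0$. Our pile travels along a path. At each node it is reinforced by slightly smaller piles, which have traveled along paths of their own. There are $\bigo(j^2)$ generations of piles, and each generation multiplies the size of the graph by a polynomial in $t$. We build this structure on the infinite regular tree and then embed the relevant part in an expander.

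Throughout the section, $d=d^\circ=2000$, $D=2d$ and $m=45$. We fix a prime $q>10^7$ and put $\eta=1/q$. For a real number $x$, we write $\|x\|$ for its distance to the nearest integer.

\paragraph{Counters.}
Give the arcs of $\outedg(v)$ distinct \emph{ranks} $r(e)\in\{0,\ldots,D-1\}$, and let
\[
c_e(X)=\fl{(X+r(e))/D}\qquad\text{for }X\in\Z.
\]
These $D$ numbers sum to $X$. A node with \emph{counter} $X$ and load $x$ sends $c_e(X+x)-c_e(X)$ tokens along $e$ and changes its counter to $X+x$. For $x\ge0$ this is the rotor-router that serves ranks in decreasing cyclic order. We allow negative loads for now. Adding $D$ tokens to every node adds $1$ to every arc load at every time, so negative loads can be removed at the end.

For a vector $X$ of counters, let
\[
\F(X)(v)=\sum_{e=(u,v)\in\inedg(v)}c_e(X(u)).
\]
Every sequence with $X_{s+1}=\F(X_s)$ is a run of the process, with loads $\load_s=X_{s+1}-X_s$. The map $\F$ preserves the coordinatewise order; this is a form of the monotonicity used in~\cite{YWB}. We will trap a run between two explicit barriers.

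\paragraph{Phases.}
We specify ranks by giving each arc $e\in\outedg(v)$ a \emph{phase} $\varphi_e\in[0,1)$ and ranking the arcs by non-decreasing phase. Put $\Gamma_v(y)=\sum_{e\in\outedg(v)}\fl{y+\varphi_e}$. Then
\begin{equation}\label{eq:phase}
c_e(\Gamma_v(y))=\fl{y+\varphi_e}.
\end{equation}
Indeed, both sides are non-decreasing in the rank, vary by at most one, and have the same sum.

A \emph{grid} of size $g$ is a set $\{(i+o)/g:0\le i<g\}$ with offset $o\in(0,1)$. By Hermite's identity, the sum of $\fl{y+\varphi}$ over a grid equals $\fl{gy+o}$, which is within $1$ of $gy$.

\begin{definition}
A pair of \emph{profiles} consists of two functions of integer time,
\[
u^+(s)=\sigma^++\eta(s-s^+)^2,\qquad u^-(s)=\sigma^--\eta(s-s^-)^2,
\]
with $s^\pm\in\Z$ and $\sigma^\pm\in\mathbb R$. Its \emph{size} is $\sigma^--\sigma^+$. A time $s$ is \emph{critical} for $u^\pm$ if $\fl{u^\pm(s)\pm\eta}\ne\fl{u^\pm(s)}$. The derivative of $u^\pm$ at such a time is a \emph{critical slope}.
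\end{definition}

At a critical time, the residue of $(s-s^\pm)^2$ modulo $q$ is determined by $\sigma^\pm$. Since $q$ is prime, a pair of profiles has at most four critical slopes modulo $1$. We list them as $\theta_1,\ldots,\theta_4$, padding the list with zeros if necessary.

\paragraph{The tree.}
Every node $v$ will have a parent, $d-1$ children, and profiles $u_v^\pm$. The profiles will bound the count $c_e$ of the arc from $v$ to its parent. Given the profiles, we choose the phases of $\outedg(v)$ as follows.
\begin{itemize}
\item There are $10m+1=451$ \emph{matched} arcs. Of these, $2m+1$ have phase $0$. For each $i\le4$, a further $m$ have phase $\theta_i+\zeta$ and $m$ have phase $\theta_i-\zeta$, modulo $1$. Here $\zeta\in\{10\eta,20\eta,\ldots,50\eta\}$ is chosen so that $\|\theta_i\pm\zeta\|>\eta$ for all $i$. Each $i$ excludes at most one value of $\zeta$.
\item The other $1549$ non-loop arcs are \emph{free}. Their phases form a grid.
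\item The phases of the loops form two grids, of sizes $1092$ and $908$.
\end{itemize}
We choose the three offsets so that all grid phases are at distance at least $100\eta$ from $0,\theta_1,\ldots,\theta_4$ modulo $1$. This is possible because the excluded offsets have measure at most $1000\eta d<1$.

A free arc is \emph{safe} if $\|\varphi_e-2\theta_i\|>3m/d$ for all $i$. At least $1549-4(6m+1)\ge2m+1$ arcs are safe.

Each child $c$ of $v$ has an \emph{advance} $a_c\in\{0,1,2\}$, a \emph{shift} $\psi_c\in[0,1]$ and a \emph{slack} $(\varepsilon_c^+,\varepsilon_c^-)\in\{0,\eta\}^2$. Its profiles are
\begin{equation}\label{eq:child}
u_c^\pm(s)=u_v^\pm(s+1+a_c)+\psi_c\pm\varepsilon_c^\pm .
\end{equation}
Let $\varphi_v$ be the phase of the arc from the parent of $v$ to $v$. The $1999$ children of $v$ are the following.
\begin{center}
\begin{tabular}{lccc}
\hline
children & number & advance & shift\\
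\hline
one for each matched arc, of phase $\varphi$ & $451$ & $0$ & $\varphi$\\
one for each $\varphi$ in the first loop grid & $1092$ & $1$ & $1-\varphi$\\
one for each $\varphi<1/2$ in the second loop grid & $454$ & $2$ & $1-2\varphi$\\
first extra child & $1$ & $2$ & $1-\varphi_v$\\
second extra child & $1$ & $a_v$ & $1/2$\\
\hline
\end{tabular}
\end{center}
The $2m+1$ children in the first row with shift $0$ are \emph{central}. All other children have slack $(\eta,\eta)$. A node with slack $(0,0)$ is a \emph{relay}, and every other node is a \emph{junction}. The slack of the central children depends on the type of $v$.
\begin{itemize}
\item If $v$ is a junction, all its central children have slack $(0,0)$.
\item If $v$ is a relay, one of them has slack $(0,0)$, $m$ have slack $(\eta,0)$, and $m$ have slack $(0,\eta)$.
\end{itemize}
Thus a relay has exactly one relay child. A relay has the same size and the same list $\theta_1,\ldots,\theta_4$ as its parent. The size of a junction is smaller than that of its parent by at least $\eta$.

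The arc of rank $m$, which has phase $0$, leads to the parent of $v$. Safe arcs lead to the relay children. The remaining non-loop arcs are assigned to the remaining children arbitrarily.

Now fix $j,t\ge2$. We start the construction from a two-way infinite \emph{spine} of relays $v_i$, $i\in\Z$. They all use the same phases, $v_{i-1}$ is the relay child of $v_i$, and
\begin{equation}\label{eq:root}
u_{v_0}^\pm(s)=2j(s-t)\pm\eta(s-t)^2 .
\end{equation}
This is a pair of profiles with $s^\pm=t\mp jq$ and size $2j^2q$. Adding children recursively produces the infinite $d$-regular tree. By \eqref{eq:child}, we have $u_v^-\le u_v^+$ at every node.

\paragraph{Barriers.}
Define
\begin{align*}
Y_s^+(v)&=\min\big\{\Gamma_v(u_v^+(s)+\eta)+m,\ \ D\fl{u_v^+(s)}+D-1-m\big\},\\
Y_s^-(v)&=\max\big\{\Gamma_v(u_v^-(s)-\eta)-m,\ \ D\fl{u_v^-(s)}-m\big\}.
\end{align*}
Let $\bar Y^\pm(v)$ be given by the same formulas with the constant $\sigma_v^\pm$ in place of $u_v^\pm(s)$. Since $2m+1$ phases are zero,
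\begin{equation}\label{eq:gamma}
D\fl y\le\Gamma_v(y)\le D\fl y+D-2m-1 .
\end{equation}
Hence $Y_s^-(v)\le\Gamma_v(u_v^-(s))\le\Gamma_v(u_v^+(s))\le Y_s^+(v)$. In the same way, $\bar Y^-(v)\le\bar Y^+(v)$ if the size of $v$ is non-positive. We also have $Y_s^-\le\bar Y^-$ and $\bar Y^+\le Y_s^+$. Finally, the arc $e$ from $v$ to its parent satisfies
\begin{equation}\label{eq:forward}
c_e(Y_s^+(v))\le\fl{u_v^+(s)},\qquad c_e(Y_s^-(v))\ge\fl{u_v^-(s)} .
\end{equation}

The construction is designed for the following lemma. Its only tight case is that of a relay at a critical time. There the shifts $1-\varphi$, $1-2\varphi$ and $1-\varphi_v$ make the rounding errors cancel exactly.

\begin{lemma}\label{lem:barrier}
For all $s$, we have $\F(Y_{s-1}^+)\le Y_s^+$ and $\F(Y_{s-1}^-)\ge Y_s^-$. Moreover, $\F(\bar Y^+)\le\bar Y^+$ and $\F(\bar Y^-)\ge\bar Y^-$.
\end{lemma}

\begin{lemma}\label{lem:tree}
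On the tree there is a run with the following properties. All nonzero initial loads lie within distance $t$ of $v_0$, their absolute values sum to $t^{\bigo(j^2)}$, and some arc leaving $v_0$ has load at least $2j-1$ at time $t$.
\end{lemma}
\begin{proof}
Call a node \emph{quiet} if its parent has non-positive size. A quiet node and all its neighbors then have non-positive size.

We first choose $X_0$. At nodes of positive size, let $X_0=Y_0^-$. On the other nodes, start from $\bar Y^-$ and repeatedly apply $\F$ at all quiet nodes, keeping the remaining coordinates fixed. By Lemma~\ref{lem:barrier}, this sequence is non-decreasing and bounded by $\bar Y^+$. Let $X_0$ be its limit. Then $Y_0^-\le X_0\le Y_0^+$, and $\F(X_0)=X_0$ at quiet nodes.

Consider the run $X_{s+1}=\F(X_s)$. Its initial load is zero at quiet nodes. By Lemma~\ref{lem:barrier}, $Y_s^-\le X_s\le Y_s^+$ for all $s\ge0$. For the arc $e$ from $v_0$ to its parent, \eqref{eq:root} and \eqref{eq:forward} give $c_e(X_t(v_0))=0$ and $c_e(X_{t+1}(v_0))\ge2j-1$. So $\load_t(e)\ge2j-1$. This value does not change if we set all initial loads at distance greater than $t$ from $v_0$ to zero, keeping the counters, and we do so.

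It remains to bound the other initial loads. Within distance $t$ of $v_0$, the profiles are translates of \eqref{eq:root} by at most $3t$ in time and $2t$ in value. So $X_0$, $X_1$ and $\load_0$ are $\bigo(jt+t^2)$ in absolute value there.

A node that is not quiet is reached from the spine by a downward path containing at most $2j^2q^2$ junctions. All but at most $4j^2q^2$ steps of this path lead from a relay to its unique relay child. The path is determined by its start, its length, and the positions and directions of the other steps. Hence at most $(2t+1)(t+1)(1+td)^{4j^2q^2}=t^{\bigo(j^2)}$ such nodes lie within distance $t$ of $v_0$.
\end{proof}

To pass to a finite graph we use two standard facts. For every sufficiently large even order there is a simple $1999$-regular graph in which each set $B$ of at most half the nodes has at least $|B|$ outgoing edges~\cite{Bollobas}. A reversible Markov chain of conductance $\phi$ has spectral gap at least $\phi^2/2$~\cite{SJ}.

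\begin{theorem}\label{th:lower}
Let $d=d^\circ=2000$. There is a constant $C'$ such that the following holds for all integers $j,t\ge2$ and all $n\ge t^{C'j^2}$ with $n\equiv2\pmod{d-1}$. Some simple $d$-regular graph with $n$ nodes and $\mu\ge1/(32d^2)$ has an initialization with $K\le n$ whose discrepancy exceeds $jd$ at each of the times $0,1,\ldots,t$.
\end{theorem}
\begin{proof}
In the run of Lemma~\ref{lem:tree}, no arc carries a load of sign opposite to that of its tail. So $\sum_v|\load_s(v)|$ is non-increasing. Let $S$ be the set of nodes with nonzero load at some time $s\le t$. Then $|S|=t^{\bigo(j^2)}$, and $S$ lies within distance $2t$ of $v_0$.

If $C'$ is large enough, $S$ is therefore contained in a subtree with exactly $i=(n-2)/(d-1)$ nodes. Add its $(d-2)i+2$ outside neighbors as \emph{leaves}, and connect the leaves by a $(d-1)$-regular graph as above. The result is a simple $d$-regular graph $G$ with $n$ nodes. Keep the rotors and loads on the subtree, and give the leaves load zero and arbitrary rotors. By induction on time, the runs on $G$ and on the tree agree up to time $t$, and the leaves keep load zero.

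At time $t$, some arc has load at least $2j-1$ and some arc has load $0$. By the remark after Observation~\ref{ob:fair}, at each earlier time some arc has load at least $2j-1$ and some arc has load at most $0$. The discrepancy thus exceeds $D(2j-3)\ge jd$ at all these times. The initial discrepancy is $t^{\bigo(j^2)}\le n$. Adding the same multiple of $D$ to every node makes all loads non-negative.

To bound $\mu$, consider a cut, and take a side that contains at most half the leaves. Say it has $b$ leaves and $a$ other nodes. The cut contains at least $b$ edges between leaves and at least $\max\{0,(d-2)a-b\}$ tree edges. This is at least $(a+b)/2$ edges in total. So the conductance of $P$ is at least $1/(2D)$, and $\mu\ge1/(32d^2)$.
\end{proof}

\begin{corollary}
There is a constant $c>0$ with the following property. Let $d=d^\circ=2000$, let $n\equiv2\pmod{d-1}$ be large, and let $\log^7n\le t\le n^c$. Over all $n$-node $d$-regular graphs with $\mu\ge1/(32d^2)$ and all initializations with $K\le n$, the largest discrepancy at time $t$ is $\Theta(\sqrt{\log n/\log t})$. In particular, $T\cdot n^{o(1)}$ steps do not suffice to reach discrepancy $\bigo(d)$.
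\end{corollary}
\begin{proof}
Here $T=\bigo(\log n)$. Apply Theorem~\ref{th:upper} with $\tau=t^{1/8}$, and Theorem~\ref{th:lower} with $c=1/(4C')$ and $j=\fl{\sqrt{\log n/(C'\log t)}}$.
\end{proof}

\section{Conclusion}

Loops alone make the rotor-router balance every regular graph up to a constant error per arc. On graphs that mix polynomially slowly, this happens within twice the time bound for continuous diffusion. On expanders the last constant factors are expensive: in the worst case, discrepancy $jd$ takes $n^{\Theta(1/j^2)}$ steps for large fixed $j$.

Our lower bound uses a large constant degree and carefully chosen cyclic orders. We do not know whether it holds for cubic graphs, or whether random cyclic orders give discrepancy $\bigo(d)$ in $\bigo(T)$ steps on every regular graph.

\newpage
\appendix
\begin{center}\large\textbf{APPENDIX}\end{center}

\section{Deferred Proofs for Section~\ref{sec:upper}}

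Fix a node $v$ and write $p_s=P^s(v,\cdot)$. We need two estimates on the lazy random walk. The first comes from the entropy method (see, e.g.,~\cite{BDKY}), and the second from Stein's interpolation argument~\cite{Stein}. We prove them in the form that we use.

\begin{lemma}\label{lem:heat}
For all integers $S,r\ge1$ and every $f:V\to\mathbb R$,
\[
\text{(a)}\quad\sum_{s<S}\|\nabla P^sf\|\le5\|f\|_1\sqrt{S\ell},
\qquad\qquad
\text{(b)}\quad\|p_r-p_{r+1}\|_1\le6\ell/r .
\]
\end{lemma}
\begin{proof}
(a) By the triangle inequality, we may assume that $f$ is the indicator of $v$. Consider the two probability distributions $p_s(x)P(x,y)$ and $P(x,y)p_{s+1}(y)$ on pairs of nodes. Their relative entropy is $H(p_{s+1})-H(p_s)$, where $H$ denotes entropy. Their $\ell_1$-distance is
\[
\alpha_s=\sum_{x,y}P(x,y)\,|p_s(x)-p_{s+1}(y)| .
\]
Pinsker's inequality gives $\sum_s\alpha_s^2\le2\ln n$. Since $P(y,y)\ge1/2$, the terms with $x=y$ show that $\|p_s-p_{s+1}\|_1\le2\alpha_s$. Hence $\|\nabla p_s\|\le3\alpha_s$, and (a) follows by Cauchy--Schwarz.

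(b) Let $\|f\|_\infty\le1$ and put $g(z)=(P^zf)(v)$. Here $P^z$ is defined spectrally and vanishes on the kernel of $P$. The function $g$ is entire, and $|g(z)|\le\|f\|_2\le\sqrt n$ for $\operatorname{Re}z\ge0$. For $0<z<1$ we have $P^z=2^{-z}\sum_i\binom ziQ^i$ and $\sum_i|\binom zi|=2$. As integer powers of $P$ are stochastic, $|g(z)|\le2$ for all real $z>0$.

Apply the three-lines theorem to $g(e^\omega)$ on the strips $0\le\pm\operatorname{Im}\omega\le\pi/2$. It gives $|g(z)|\le2n^{|\arg z|/\pi}$ on the right half-plane. For $x>0$, on the disc of radius $x/(2\ell)$ around $x$ we have $|\arg z|\le1/\ell$, and so $|g|\le3$. Cauchy's estimate yields $|g'(x)|\le6\ell/x$. Integrating over $[r,r+1]$ and maximizing over $f$ proves (b).
\end{proof}

\noindent\textbf{Lemma~\ref{lem:windows}.}
\emph{For all $t\ge T$, $1\le\Delta\le N$ and every arc $e$, we have $|\cload_t^{t+\Delta}(e)-\rho\Delta|\le N/2$.}
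\begin{proof}
Let $e\in\outedg(v)$. The quantity $\cload_t^{t+\Delta}(e)-\rho\Delta$ is within $1$ of $\sum_{i<\Delta}w_{t+i}(v)$. Set $\xi_s=0$ for $s<0$, and let $\Xi_s=\sum_{i<\Delta}\xi_{t+i-1-s}$. By \eqref{eq:duhamel},
\[
\sum_{i<\Delta}w_{t+i}(v)=\sum_{i<\Delta}(P^{t+i}w_0)(v)+\sum_{s\ge0}\ip{p_s}{\Xi_s}.
\]
Since $w_0$ has mean zero, each term of the first sum is at most $e^{-\mu T}K\sqrt n\le1/4$ in absolute value.

Let $S=2N\ell$. By \eqref{eq:noise} and Lemma~\ref{lem:heat}(a), the terms $s<S$ of the second sum contribute at most $5\sqrt{S\ell}\le8\ell\sqrt N$.

For $s\ge S$, write $p_s$ as the uniform distribution plus $\sum_{r\ge s}(p_r-p_{r+1})$. The uniform distribution is orthogonal to $\Xi_s$. Each $\sum_{s=S}^r\Xi_s$ consists of $\Delta$ sums of $\xi$ over intervals. So \eqref{eq:noise} gives
\[
\Big|\sum_{s\ge S}\ip{p_s}{\Xi_s}\Big|
=\Big|\sum_{r\ge S}\Big\langle p_r-p_{r+1},\sum_{s=S}^r\Xi_s\Big\rangle\Big|
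\le N\sum_{r\ge S}\|\nabla(p_r-p_{r+1})\| .
\]
For $2b\le r<4b$ we have $p_r-p_{r+1}=P^{r-b}(p_b-p_{b+1})$. By both parts of Lemma~\ref{lem:heat}, these values of $r$ contribute at most $N\cdot(6\ell/b)\cdot5\sqrt{3b\ell}\le52N\ell^{3/2}/\sqrt b$. Summing over $b=2^iN\ell$, $i\ge0$, gives at most $182\ell\sqrt N$.

As $\ell\sqrt N=N/1000$, the total is at most $1+N/4+0.19N\le N/2$.
\end{proof}

\section{Deferred Proofs for Section~\ref{sec:lower}}

\noindent\textbf{Lemma~\ref{lem:barrier}.}
\emph{For all $s$, we have $\F(Y_{s-1}^+)\le Y_s^+$ and $\F(Y_{s-1}^-)\ge Y_s^-$. Moreover, $\F(\bar Y^+)\le\bar Y^+$ and $\F(\bar Y^-)\ge\bar Y^-$.}
\begin{proof}
Fix $v$, $s$ and a sign. Write $I^\pm=\F(Y_{s-1}^\pm)(v)$, $\Gamma=\Gamma_v$ and $y_a=u_v^\pm(s+a)\pm\eta$. If $\theta$ is the derivative of $u_v^\pm$ at $s$, then
\begin{equation}\label{eq:taylor}
y_a=y_0+a\theta\pm a^2\eta .
\end{equation}
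Below, ``bounded by'' means bounded from above for the sign $+$, and from below for the sign $-$.

\medskip\noindent\emph{Step 1: the first term of the barrier.}
We bound the contribution of each incoming arc to $I^\pm$.

By \eqref{eq:child} and \eqref{eq:forward}, the contribution of a child $c$ is bounded by $\fl{y_{a_c}+\psi_c}$.

The counts of two arcs leaving the parent of $v$ differ by at most one. So, by \eqref{eq:forward} at the parent and \eqref{eq:child}, the contribution of the parent is bounded by $y_{-2-a_v}\pm3$.

For the loops, note that any $m$ cyclically consecutive ranks include at most $31$ loops. Indeed, let their phases span a circular interval of length $\lambda$, and let $b$ of them be loops. Then $b\le d\lambda+2$, while the free grid gives $m-b\ge d\lambda/2-1$. Hence $b\le2(m+2)/3<32$. By \eqref{eq:phase}, the contribution of all loops is therefore bounded by $\sum_{e\text{ loop}}\fl{y_{-1}+\varphi_e}\pm31$.

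We compare the sum of these bounds with $\Gamma(y_0)$. The bounds for the children in the first row of the table are exactly the terms of $\Gamma(y_0)$ that belong to matched arcs. The other $D-451$ bounds involve values $y_a$ whose indices add up to
\[
-2000+1092+2\cdot454+2+a_v-(2+a_v)=0 .
\]
By \eqref{eq:taylor}, these values sum to $(D-451)y_0$ up to an error of $16D\eta\le1$. The two grids of loop phases and the two grids of shifts add an error of at most $4$. The extra children add at most $2$, the parent $3$, and the loops a further $31$. On the other side, the three grids in $\Gamma(y_0)$ sum to $(D-451)y_0$ up to an error of $3$. The errors total $44\le m$. Hence $I^\pm$ is bounded by $\Gamma(y_0)\pm m$.

\medskip\noindent\emph{Step 2: the second term, except for relays at critical times.}
If $s$ is not critical, then $\fl{y_0}=\fl{u_v^\pm(s)}$, and the second term follows from Step~1 and \eqref{eq:gamma}.

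Let $s$ be critical. Then there is an integer $A$ such that $u_v^+(s)\in[A-\eta,A)$ for the sign $+$, or $u_v^-(s)\in[A,A+\eta)$ for the sign $-$. We must prove, respectively,
\begin{equation}\label{eq:goal}
I^+\le DA-m-1,\qquad I^-\ge DA-m .
\end{equation}
Every nonzero phase $\varphi$ at $v$ has $\|\varphi\|>\eta$, so $\fl{y_0+\varphi}=A$. Thus $\Gamma(y_0)=DA$ for the sign $+$, and $\Gamma(y_0)=DA-2m-1$ for the sign $-$.

For a central child with $\varepsilon_c^\pm=0$, \eqref{eq:forward} gives the bound $\fl{u_v^\pm(s)}$. This is better by one than the bound $\fl{y_0}$ used in Step~1. A junction has $2m+1$ such children. So for a junction
\[
I^+\le DA+m-(2m+1),\qquad I^-\ge(DA-2m-1)-m+(2m+1),
\]
which is \eqref{eq:goal}.

\medskip\noindent\emph{Step 3: a relay at a critical time.}
Now $a_v=0$, and $\theta$ equals some $\theta_i$ modulo $1$. By \eqref{eq:taylor},
\begin{equation}\label{eq:near}
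|y_a-A-a\theta|\le5\eta\qquad\text{for }|a|\le2 .
\end{equation}
Exactly $m+1$ central children have $\varepsilon_c^\pm=0$. So the central children contribute at most $(2m+1)A-m-1$ to $I^+$, and at least $(2m+1)A-m$ to $I^-$. It suffices to split the other incoming arcs into groups, each with contribution bounded by $A$ times its number of arcs.

We first sharpen the bounds for the loops. The matched arcs of phases $\theta\pm\zeta$ make $\Gamma$ jump by at least $m$ at each of the points $A-\theta\mp\zeta$. Since $10\eta\le\zeta\le50\eta$, \eqref{eq:near} gives
\[
\Gamma(A-\theta-51\eta)\le\Gamma(y_{-1})-m,\qquad\Gamma(y_{-1})+m\le\Gamma(A-\theta+51\eta).
\]
Every loop phase $\varphi$ has $\|\varphi-\theta\|\ge100\eta$. By \eqref{eq:phase}, the contribution of that loop is bounded by $A+\fl{\varphi-\theta}$.

Next we sharpen the bound for the parent $v'$. Since $v$ is a relay, $u_{v'}^\pm(s-1)=u_v^\pm(s-2)$. So $Y_{s-1}^\pm(v')$ is bounded by $\Gamma_{v'}(y_{-2})\pm m$. The free grid has size at least $d/2$, so this in turn is bounded by $\Gamma_{v'}(y_{-2}\pm2m/d)$. The arc from $v'$ to $v$ is safe, and hence $\|\varphi_v-2\theta\|>3m/d>2m/d+5\eta$. By \eqref{eq:phase} and \eqref{eq:near}, its contribution is bounded by $A+\fl{\varphi_v-2\theta}$.

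We now form the groups. We use \eqref{eq:near} for the children, together with the identity $\fl x+\fl{1-x}=0$ for $x\notin\Z$.
\begin{itemize}
\item Take a loop of phase $\varphi$ in the first grid and the child of shift $1-\varphi$. For $x=\varphi-\theta$ we have $\|x\|\ge100\eta$. Their contribution is bounded by $2A+\fl x+\fl{1-x}=2A$.
\item Take the loops of phases $\varphi$ and $\varphi+1/2$ in the second grid and the child of shift $1-2\varphi$. For $x=\varphi-\theta$ we have $\|2x\|\ge200\eta$. Their contribution is bounded by $3A+\fl x+\fl{x+1/2}+\fl{1-2x}$. This equals $3A$, because $\fl x+\fl{x+1/2}=\fl{2x}$.
\item Take the parent and the first extra child. For $x=\varphi_v-2\theta$, their contribution is bounded by $2A+\fl x+\fl{1-x}=2A$.
\item Each remaining child $c$ has advance $0$ and $\|\psi_c\|>\eta$. Its contribution is bounded by $\fl{y_0+\psi_c}=A$.
\end{itemize}
This proves \eqref{eq:goal}.

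\medskip\noindent\emph{Step 4: the constant barriers.}
The constant functions $\sigma_v^\pm$ also satisfy \eqref{eq:child}, and $\bar Y^\pm$ satisfies the corresponding form of \eqref{eq:forward}. Steps~1--3 apply to them with $\theta=0$ and with no quadratic term in \eqref{eq:taylor}. We only need to check that $0$ is a critical slope whenever $\fl{\sigma_v^\pm\pm\eta}\ne\fl{\sigma_v^\pm}$. In that case the time $s^\pm$ is critical for the original profile, and the derivative there is $0$.
\end{proof}

\end{document}
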